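\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\plog}{(\log n)^{O(1)}}

\title{Maximum Flow in Nearly Linear Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The value of a maximum flow in a network with $n$ nodes is a tropical
polynomial in the capacities. We determine, up to logarithmic factors, the
depth needed to compute it exactly by a $(\min,+,-)$-circuit or a ReLU network
of polynomial size. The answer is $n$. The construction also gives a randomized
strongly polynomial parallel algorithm that finds a minimum cut in time
$n\plog$. The earlier bounds are quadratic for dense networks.
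\end{abstract}

\maketitle

\section{Introduction}

Many optimal values in combinatorial optimization are polynomials over the
tropical semiring $(\rr,\min,+)$. A basic instance comes from network flows.
Consider the complete directed graph on $[n]=\{1,\ldots,n\}$, where $n\ge 3$,
with source $1$, sink $n$ and real capacities $c_{uv}\ge 0$. A \emph{cut} is a
set $S\subset[n]$ with $1\in S$ and $n\notin S$. By the max-flow min-cut
theorem, the value of a maximum flow is
\begin{equation}\label{eq:mf}
 \MF_n(c)\ =\ \min_{S \text{ a cut}}\kappa(S),
 \qquad\text{where}\quad \kappa(S)=\sum_{u\in S,\ v\notin S}c_{uv}.
\end{equation}
We want to evaluate $\MF_n$ by one fixed circuit of minima, sums and
differences. Such a circuit cannot branch, and it must be exact for all real
capacities. It is a neural network with rectified linear units (ReLU) in another
notation. Two constructions are available.

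\medskip\noindent{\bf Enumeration.}
Evaluate (\ref{eq:mf}) term by term. The depth is $O(n)$, but the size is
exponential.

\medskip\noindent{\bf Augmentation.}
Run a flow algorithm that has no conditional branching. Hertrich and Sering
\cite{HS} designed one, and obtained a network of size $O(m^2n^2)$ for graphs
with $m$ arcs. It performs its many augmentations one after the other.

\medskip
Their work leaves open how much of this depth is necessary. The maximum flow
problem is P-complete \cite{GSS}, which speaks against polylogarithmic depth but
does not suggest an exponent.

\medskip\noindent{\bf Problem.}
What is the smallest depth of a circuit, or of a ReLU network, of polynomial
size that computes $\MF_n$?

\medskip
Even when branching is allowed, the best upper bounds we know of are quadratic
in $n$. Among parallel algorithms whose running time does not depend on the
capacities, those of Shiloach and Vishkin \cite{SV} and of Goldberg and Tarjan
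\cite{GT} take time $O(n^2\log n)$. That of Karczmarz and Pilarski \cite{KP},
which builds on \cite{DOSV}, takes time $m\plog$. We show that polynomial size is
compatible with almost the depth of enumeration.

\begin{thm}\label{thm:main}
The function $\MF_n$ is computed by a $(\min,+,-)$-circuit, and by a ReLU
network, of size $n^{O(1)}$ and depth $n\plog$. Every $(\min,+,-)$-circuit for
$\MF_n$ has depth $\Omega(n)$, and every ReLU network of polynomial size for
$\MF_n$ has depth $\Omega(n/\log n)$.
\end{thm}

The upper bound is our contribution. The lower bounds follow from Carstensen's
work on parametric cuts \cite{Car}, and we include a short proof.

The paper is arranged in this way. Section 2 defines the circuits and proves
the lower bounds. In Section 3 we expand $\kappa$ along a chain of cuts, and we
show that the leading digits of this expansion always reveal an error in the
chain. Section 4 presents a way of guessing a linear order that makes only
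$O(n\log^3n)$ errors. In Section 5 these two results are combined into a
parallel algorithm. In Section 6 we remove its branching.

Strongly polynomial algorithms commonly fix part of the solution at the leading
scale and then jump to the next scale that matters. This idea is due to Tardos
\cite{Tar}. Our use of large residual capacities follows Orlin \cite{Orl}, and
precedence relations among the nodes play a similar role in \cite{IFF}. There can
be quadratically many such relations. The saving here comes from measuring
progress by a volume in $\rr^n$ instead of counting them. For a different use of
volumes, which bounds the oracle complexity of submodular minimization, see
Jiang \cite{Jia}.

\section{Tropical circuits and parametric cuts}

\begin{defn}
A \emph{$(\min,+,-)$-circuit} is an acyclic network whose sources are the
variables and whose gates compute $\min\{y,z\}$, $y+z$ or $y-z$ from two earlier
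values. Its \emph{size} is the number of gates. Its \emph{depth} is the largest
number of gates on a path.
\end{defn}

The constant $0$ and the operation $\max$ are available at constant cost.
Multiplication by a fixed integer $q$ takes $O(\log (2+|q|))$ gates.

A \emph{ReLU network} alternates real affine maps with layers of neurons, each
of which applies $y\mapsto y_+=\max\{y,0\}$. Its size is the number of neurons and
its depth is the number of layers. Since $\min\{y,z\}=y-(y-z)_+$ and
$y=y_+-(-y)_+$, a circuit of size $s$ and depth $D$ gives a ReLU network of size
$O(sD)$ and depth at most $D$. So it is enough to prove the upper bound for
circuits.

\begin{prop}[cf.\ \cite{Car,Mul}]\label{prop:pieces}
Let $k=\lfloor n/2\rfloor-1$. There is a line segment of non-negative
capacities on which $\MF_n$ has at least $2^k$ linear pieces.
\end{prop}

\begin{proof}
Put $\varepsilon=2^{-k-6}$. For $x,y\in\{0,1\}^k$ and $\lambda\in[0,1]$ let
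$E=\sum_{i=1}^k\varepsilon^i(x_iA_i+y_iB_i)$, where
\[
 A_i=1-2^{-i}-\lambda-\sum_{j<i}2^{-j}y_j,\qquad
 B_i=\lambda-2^{-i}-\sum_{j<i}2^{-j}x_j .
\]
We view the $2k$ variables as the indicators of $2k$ inner nodes lying in $S$.
Every quadratic term of $E$ has the form $-\alpha zz'=\alpha z(1-z')-\alpha z$
with $\alpha>0$, and $\alpha z(1-z')$ is the contribution of an arc of capacity
$\alpha$. What remains is one linear term $\beta(\lambda)z$ for each node. We give
that node an arc of large constant capacity $C$ from the source and an arc of
capacity $C+\beta(\lambda)$ to the sink. Then the capacities are non-negative and
affine in $\lambda$, and $\kappa=E+2kC$.

Fix $d\in\{0,1\}^k$ and $\lambda=\sum_j2^{-j}d_j+2^{-k-1}$. Suppose that
$(x_j,y_j)=(d_j,1-d_j)$ for all $j<i$. Then $A_i=-B_i$ and $|B_i|\ge2^{-k-1}$, and
$B_i$ is positive exactly when $d_i=1$. Hence any choice
$(x_i,y_i)\neq(d_i,1-d_i)$ increases the $i$-th term by at least
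$2^{-k-1}\varepsilon^i$. Since $|A_j|,|B_j|\le2$, the later terms can make up for
at most $16\varepsilon^{i+1}$, which is less. Thus $x_i=d_i$, $y_i=1-d_i$ is the
unique minimizer, and $\MF_n$ has slope $\sum_i\varepsilon^i(1-2d_i)$ near
$\lambda$. These $2^k$ slopes are distinct.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
We count pieces on this segment, as in \cite{Tel}. A gate whose inputs have $p$
and $q$ pieces has at most $2(p+q)$ pieces. A circuit of depth $D$ therefore has
at most $4^D$ pieces, and so $D\ge k/2$. A layer of $W$ neurons cuts each interval
on which its inputs are affine into at most $W+1$ parts. A network with $D$ such
layers therefore satisfies $(W+1)^D\ge2^k$.
\end{proof}

For the upper bound we need two facts about Boolean circuits. Call a map on
strings of $n^{O(1)}$ bits \emph{shallow} if it has Boolean circuits of size
$n^{O(1)}$ and depth $\plog$.
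\begin{itemize}
\item[(S1)] Arithmetic and rounding of rational numbers, sorting, transitive
closure, and determinants and inverses of rational matrices are shallow
\cite{BCP,Coo}.
\item[(S2)] A maximum flow for integer capacities written in unary can be found
by a randomized parallel algorithm with polynomially many processors in
polylogarithmic time \cite{KUW}. Hence some shallow map returns a maximum flow for
all integer capacities bounded by $n^{O(1)}$.
\end{itemize}
The second sentence of (S2) is Adleman's argument \cite{Adl}. Maximality can be
checked by a transitive closure, and a suitable list of polynomially many random
seeds contains a successful one for every input.

\section{Chains of cuts}

\begin{defn}
A \emph{chain} is an ordered partition $B_0,\ldots,B_k$ of $[n]$ into
\emph{blocks}, with $k\ge1$, $1\in B_0$ and $n\in B_k$. Its cuts are
$S_j=B_0\cup\cdots\cup B_j$ for $0\le j<k$. Its \emph{base value} is
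$a=\kappa(S_0)$, its \emph{increments} are $b_j=\kappa(S_j)-\kappa(S_{j-1})$ for
$0<j<k$, and its \emph{spread} is $\Delta=\max_j|b_j|$. If $k=1$ then $\Delta=0$.
\end{defn}

Put $w_{uv}=c_{uv}+c_{vu}$. A cut $S$ \emph{inverts} the pair $(u,v)$ if the
block of $u$ comes before the block of $v$, but $v\in S$ and $u\notin S$. The next
identity makes Edmonds' greedy bound \cite{Edm} explicit for cut functions.

\begin{lemma}\label{lem:expand}
If the cut $S$ is a union of blocks, then
\begin{equation}\label{eq:expand}
 \kappa(S)-a\ =\ \sum_{j>0,\ B_j\subset S}b_j\ +
 \sum_{S\text{ inverts }(u,v)}w_{uv}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be the indicator vector of $S$. Arcs inside a block contribute nothing.
If the block of $u$ comes before that of $v$, then the two arcs between them
contribute
\[
 c_{uv}z_u(1-z_v)+c_{vu}z_v(1-z_u)\ =\ c_{uv}(z_u-z_v)+w_{uv}z_v(1-z_u).
\]
So $\kappa(S)$ is a linear function of $z$ plus the last sum in
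(\ref{eq:expand}). That sum vanishes on the cuts $S_j$, and this identifies the
linear function.
\end{proof}

We record what is known about the minimum cuts in a preorder $\preceq$ on $[n]$
with $1\preceq v\preceq n$ for all $v$. Its \emph{classes} are given by the
equivalence relation $u\preceq v\preceq u$. A cut $S$ is \emph{closed} if $v\in S$
and $u\preceq v$ imply $u\in S$.

\begin{defn}
A chain and a preorder form an \emph{admissible pair} if every minimum cut is
closed and every block is contained in a class.
\end{defn}

For an admissible pair, (\ref{eq:expand}) applies to all closed cuts. In
particular it applies to a minimum cut, and we conclude:
\begin{equation}\label{eq:stop}
 \text{if } \Delta=0 \text{ then } S_0 \text{ is a minimum cut, so that } a=\MF_n(c).
\end{equation}

Now suppose that $\Delta>0$. The following three steps \emph{refine} the
preorder. They use only $O(\log n)$ digits of each term in (\ref{eq:expand}).
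Put $Q=2n^4$ and $\eta=\Delta/Q$.

\smallskip\noindent\emph{Rounding.} Choose any integers $\tilde b_j$ and
$\tilde w_{uv}\ge0$ with
\begin{equation}\label{eq:round}
 |b_j-\eta\tilde b_j|\le\eta\qquad\text{and}\qquad
 |\min\{w_{uv},2n\Delta\}-\eta\tilde w_{uv}|\le\eta .
\end{equation}

\smallskip\noindent\emph{The rounded network.} For $0<j<k$ let $r_j$ be the
smallest node of $B_j$. If $\tilde b_j\ge0$ we draw an arc $r_j\to n$, and
otherwise an arc $1\to r_j$, of capacity $|\tilde b_j|$. Whenever the block of $u$
comes before that of $v$, we draw an arc $v\to u$ of capacity $\tilde w_{uv}$.
Whenever $u\preceq v$ and $u\ne v$, we draw an arc $v\to u$ whose capacity is one
more than the total capacity of the arcs of the first two kinds. All capacities are
integers bounded by $n^{O(1)}$.

\smallskip\noindent\emph{The new relations.} Take any maximum flow in the
rounded network, and let $\rho(v,u)$ be the total residual capacity from $v$ to
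$u$. Let $\preceq'$ be the preorder generated by $\preceq$ and the relations
$u\preceq'v$ for all pairs with $\rho(v,u)>2n^2$.

\begin{prop}\label{prop:refine}
The chain and $\preceq'$ form an admissible pair, and every cut $S$ that is
closed for $\preceq'$ satisfies $\kappa(S)\le\MF_n(c)+\Delta/2$. In particular,
some cut of the chain is not closed for $\preceq'$.
\end{prop}

\begin{proof}
In this proof $S$ ranges over the cuts that are closed for $\preceq$. Put
$\mu=\MF_n(c)-a\le0$. Let $\hat\kappa(S)$ be the right hand side of
(\ref{eq:expand}) with each $w_{uv}$ replaced by $\min\{w_{uv},2n\Delta\}$. If this
changes some term, then $\hat\kappa(S)\ge2n\Delta-n\Delta$. Therefore
\begin{equation}\label{eq:cap}
 \hat\kappa(S)<n\Delta\quad\Longrightarrow\quad\hat\kappa(S)=\kappa(S)-a .
\end{equation}
Since $\hat\kappa\le\kappa-a$, it follows that $\min\hat\kappa=\mu$, and that every
minimum cut attains this minimum.

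Let $\tilde\kappa(S)$ be the same sum formed with the integers $\tilde b_j$ and
$\tilde w_{uv}$. It has at most $n^2$ terms, so
$|\hat\kappa-\eta\tilde\kappa|\le n^2\eta$. On closed cuts, the cut function of
the rounded network is $\tilde\kappa$ plus a constant, and on all other cuts it is
larger. The max-flow min-cut theorem now gives
\begin{equation}\label{eq:res}
 \tilde\kappa(S)-\min\tilde\kappa\ =\ \sum_{v\in S,\ u\notin S}\rho(v,u).
\end{equation}
If $S$ is a minimum cut for $c$, then the left hand side is at most $2n^2$. So no
summand exceeds $2n^2$, and $S$ is closed for $\preceq'$. As classes can only
grow, the new pair is admissible.

If $S$ is closed for $\preceq'$, then (\ref{eq:res}) has at most $n^2/4$ summands,
each at most $2n^2$. Hence
$\hat\kappa(S)\le\mu+(n^4/2+2n^2)\eta\le\mu+\Delta/2$, and (\ref{eq:cap}) yields
$\kappa(S)\le\MF_n(c)+\Delta/2$. Two consecutive cuts of the chain have values that
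differ by $\Delta$, so they cannot both be closed for $\preceq'$.
\end{proof}

\begin{ex}
Let $n=4$, $c_{12}=1+\varepsilon$, $c_{23}=1$ and $c_{34}=1+\varepsilon^2$, where
$\varepsilon>0$ is tiny and all other capacities vanish. The chain $1|3|2|4$ has
spread $1+\varepsilon$. At this scale the cuts $\{1\}$, $\{1,2\}$, $\{1,2,3\}$
cannot be told apart, and refinement only finds $2\preceq3$. In the corrected
chain $1|2|3|4$ the leading terms cancel exactly, and the increments are
$-\varepsilon$ and $\varepsilon^2$. Refinement now merges $1$ and $2$. The chain
$12|3|4$ has spread $\varepsilon^2$, and a third refinement merges $3$ and $4$. The
chain $12|34$ has spread $0$ and base value $1$. The number of steps does not
depend on $\varepsilon$. \qed
\end{ex}

\section{Guessing a linear order}

By Proposition \ref{prop:refine}, a chain of positive spread can always be
refuted. We need to choose the chains so that this happens rarely. This leads to
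the following game.

A player maintains a linear order on $[n]$, the \emph{guess}. A
\emph{correction} is a pair $(q,p)$ such that $p$ comes before $q$ in the current
guess. After each correction the player may change the guess. A sequence of
corrections is \emph{consistent} if the arcs $q\to p$ form an acyclic graph.

\begin{thm}\label{thm:guess}
There is a strategy for which every consistent sequence of corrections has length
at most $M=O(n\log^3n)$. Its state has $n^{O(1)}$ bits, and both the guess and the
update of the state are shallow maps.
\end{thm}

Without the last requirement, $O(n\log n)$ corrections can be achieved by sampling
linear extensions \cite{GRS}. In place of sampling we use a variant of Vaidya's
volumetric cutting plane method \cite{Vai}, with the mixed barrier of \cite{VA}. The
use of cutting planes in such games goes back to Maass and Tur\'an \cite{MT}. We give
a full proof because we need control of the depth.

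The player keeps a list of affine functions $\ell_1,\ldots,\ell_m$ on $\rr^n$,
with gradients $g_1,\ldots,g_m$, and a point $x$ in the open polytope $P$ on which
they are all positive. The guess sorts the nodes by their coordinates in $x$, with
ties broken by index. At first the list consists of the $2n$ functions $y_v$ and
$1-y_v$, and $x=(\frac12,\ldots,\frac12)$. A correction $(q,p)$ appends
\begin{equation}\label{eq:new}
 \ell(y)\ =\ g\cdot(y-x),\qquad\text{where } g=(e_p-e_q)/2 .
\end{equation}
Thus $|g_i|\le1$, and $0<\ell_i<1$ on $P$. We fix the constants
\[
 K=\lceil 8\log(2n+2)\rceil,\qquad \delta=\frac1{300K^3},\qquad
 \gamma=K\delta=\frac{1}{300K^2},
\]
where $\log$ is the natural logarithm, and we define on $P$
\[
 H(x)=\sum_{i}\frac{g_ig_i^T}{\ell_i(x)^2},\qquad
 F(x)=\log\det H(x)-\delta\sum_i\log\ell_i(x).
\]
The eigenvalues of $H(x)$ are at least $1$, so $F\ge0$. We write
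$\|h\|_x^2=h^TH(x)h$. The point $x$ is \emph{centered} if
$|\nabla F(x)\cdot h|\le\frac\delta8\|h\|_x$ for all $h$. By symmetry, the initial
point is centered. The strategy is to move to a centered point after every
correction.

Put $\sigma_i=g_i^TH(x)^{-1}g_i/\ell_i(x)^2\in[0,1]$. For a second point $y=x+h$
put $t_i=\ell_i(y)/\ell_i(x)$. Differentiation and the Cauchy--Schwarz inequality give
\begin{gather}
 \nabla F(x)\cdot h=-\sum_i(2\sigma_i+\delta)(t_i-1),\label{eq:grad}\\
 \|h\|_x^2=\sum_i(t_i-1)^2,\qquad (t_i-1)^2\le\sigma_i\|h\|_x^2.\label{eq:cs}
\end{gather}

\begin{lemma}\label{lem:taylor}
Let $\varphi(t)=t-1-\log t$. For $y\in P$ put
$G=\sum_i(2\sigma_i+\delta)\varphi(t_i)$.
\begin{itemize}
\item[(a)] If $\|h\|_x\le\frac12$, then $y\in P$ and
$F(y)\le F(x)+\nabla F(x)\c\cdot h+9\|h\|_x^2$.
\item[(b)] If $y\in P$, then $\|h\|_x\le1+4G/\delta$.
\item[(c)] If $y\in P$ and $x$ is centered, then $F(y)\ge F(x)-\delta/8+G/2$.
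\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $t_i\ge\frac12$. Since $\log\det$ is concave,
\[
 \log\det H(y)-\log\det H(x)\le\sum_i\sigma_i(t_i^{-2}-1).
\]
For $t\ge\frac12$ we have $t^{-2}-1\le-2(t-1)+8(t-1)^2$ and
$-\log t\le-(t-1)+(t-1)^2$. Now apply (\ref{eq:grad}) and (\ref{eq:cs}).

(b) Let $r=\|h\|_x$ and $\omega(u)=u-\log(1+u)$. We have
$\varphi(t)\ge\omega(|t-1|)$, and $\omega(u)/u^2$ is decreasing. Hence
$\sum_i\varphi(t_i)\ge\omega(r)$, and so $G\ge\delta\omega(r)$. Finally,
$\omega(r)\ge r/4$ for $r\ge1$.

(c) By the Cauchy--Binet formula, $\det H(y)/\det H(x)$ is the expectation of
$\prod_{i\in I}t_i^{-2}$ over a random $n$-element set $I$ which contains $i$ with
probability $\sigma_i$. By Jensen's inequality, its logarithm is at least
$-2\sum_i\sigma_i\log t_i$. Thus $F(y)\ge F(x)+\nabla F(x)\cdot h+G$. By (b), the
middle term is at least $-\delta/8-G/2$.
\end{proof}

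Let $P^+$ and $F^+$ be the polytope and the barrier after (\ref{eq:new}) has been
appended. Then
\begin{equation}\label{eq:plus}
 F^+(y)=F(y)+\log\Bigl(1+\frac{g^TH(y)^{-1}g}{\ell(y)^2}\Bigr)-\delta\log\ell(y).
\end{equation}

\begin{lemma}\label{lem:gain}
If $x$ is centered for $F$, then $F^+\ge F(x)+\gamma/4$ on all of $P^+$.
\end{lemma}

\begin{proof}
Let $y=x+h\in P^+$. The last two terms of (\ref{eq:plus}) are non-negative. If
$G\ge\gamma$, then the claim follows from Lemma \ref{lem:taylor}(c).

Suppose that $G<\gamma$. Then $\|h\|_x\le5K$ by Lemma \ref{lem:taylor}(b). If some
$t_i$ were smaller than $\frac12$, then (\ref{eq:cs}) would give
$\sigma_i\ge1/(100K^2)$, and hence $G\ge2\sigma_i\varphi(\frac12)>\gamma$. So all
$t_i\ge\frac12$, and
\[
 \|h\|_y^2=\sum_i(1-1/t_i)^2\le4\|h\|_x^2\le100K^2 .
\]
Moreover, $\ell(y)^2=(g\cdot h)^2\le g^TH(y)^{-1}g\,\|h\|_y^2$. Hence the middle term
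of (\ref{eq:plus}) is at least $\log(1+1/(100K^2))\ge\gamma$. Together with
$F(y)\ge F(x)-\delta/8$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:guess}]
Consider a consistent sequence of $j$ corrections, each received at a centered
point. Then $m=2n+j$. Rank the nodes from $1$ to $n$ so that $q$ comes before $p$ in
every correction $(q,p)$, and let $x^*_v$ be the rank of $v$ divided by $n+1$. We had
$x_p\le x_q$ when (\ref{eq:new}) was appended. Hence $\ell_i(x^*)\ge1/(2n+2)$ for all
$i$. By Lemma \ref{lem:gain}, each correction raises the infimum of the barrier by at
least $\gamma/4$. So
\[
 j\gamma/4\ \le\ F(x^*)\ \le\ n\log\bigl(m(2n+2)^2\bigr)+\delta m\log(2n+2).
\]
The last term is at most $m\gamma/8$. It follows that $j=O(K^2n\log m)$, and hence
$j=O(n\log^3n)$ and $F(x^*)=O(n\log n)$.

It remains to find the next centered point. Let $x$ be centered. Parts (c) and (b)
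of Lemma \ref{lem:taylor}, with $y=x^*$, give $G=O(n\log n)$ and $t_i\le n^{O(1)}$.
Thus $\ell_i(x)\ge n^{-O(1)}$ for all $i$, and so $g^TH(x)^{-1}g\ge n^{-O(1)}$.

We first step into $P^+$. Let $h$ be $H(x)^{-1}g$, scaled by a power of two so that
$\frac18<\|h\|_x\le\frac14$, and let $y=x+h$. Then
$\ell(y)=\|h\|_x(g^TH(x)^{-1}g)^{1/2}\ge n^{-O(1)}$. Since $t_i\le\frac54$, the
fraction in (\ref{eq:plus}) is at most $100$. By Lemma \ref{lem:taylor}(a) we have
$F(y)\le F(x)+1$. Hence
\[
 F^+(y)\ \le\ F(x)+O(1)\ \le\ \inf F^++O(1).
\]

From now on all norms and matrices refer to $F^+$. As long as $y$ is not centered, we
replace it by $y+h$, where $h$ is $-H(y)^{-1}\nabla F^+(y)$, scaled by a power of two
so that $\delta/288<\|h\|_y\le\delta/144$. By Lemma \ref{lem:taylor}(a), this lowers
$F^+$ by at least $\|h\|_y(\delta/8-9\|h\|_y)\ge\delta^2/4608$. Even if only half of
this decrease is realized, a centered point is reached after
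$O(\delta^{-2})=O(\log^6n)$ steps.

No $\ell_i$ loses more than a factor of two in one step. So all of them stay above
$\exp(-O(\log^6n))$, and (\ref{eq:grad}) bounds the gradient of $F^+$ near these
points by $\exp(O(\log^6n))$. We may therefore round every point to $O(\log^6n)$
binary places and still keep half of each decrease. The state then has $n^{O(1)}$
bits. Each step, including the test for being centered, is an exact computation with
rational matrices, and so it is shallow by (S1). A composition of $O(\log^6n)$ such
steps is again shallow.
\end{proof}

\section{Finding a minimum cut in few rounds}

We now let the player of Section 4 choose the chains. The state of the algorithm
consists of an admissible pair and the state of the player. We start from the chain
$1|2|\cdots|n$ and the preorder generated by $1\preceq v\preceq n$. While the spread
is positive, we perform the following \emph{round}.

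\begin{enumerate}
\item Refine the preorder as in Section 3.
\item Order its classes in the way the guess orders their smallest elements.
\item Suppose that there are distinct classes, with smallest elements $p$ and $q$,
such that $p$ comes before $q$ in the guess but $q\preceq p$. Then give the first such
pair $(q,p)$ to the player as a correction, and keep the chain.
\item Otherwise \emph{switch}: the ordered classes become the new chain.
\end{enumerate}

Closed cuts exist, so the nodes $1$ and $n$ lie in different classes. In step (4) the
classes are listed in a linear extension of $\preceq$. Hence they do form a chain, all
of its cuts are closed, and the new pair is admissible. By Proposition
\ref{prop:refine} the spread never increases.

\begin{thm}\label{thm:rounds}
For all capacities and all roundings that satisfy (\ref{eq:round}), the spread is zero
after at most $R=2M+n=O(n\log^3n)$ rounds. The first block is then a minimum cut.
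\end{thm}

\begin{proof}
We first check that the corrections are consistent. If they contained a directed
cycle, let $(q,p)$ be the last correction on it. The preorder only grows, so the other
arcs of the cycle show that $p\preceq q$ held when this correction was given. But at
that time $q\preceq p$, and the two nodes were in different classes. This is a
contradiction. By Theorem \ref{thm:guess}, at most $M$ rounds end with a correction.

Now consider a round that directly follows a switch. By Proposition \ref{prop:refine},
after step (1) some cut of the chain is not closed. Suppose that no classes were
merged. The guess has not changed, so step (2) reproduces the chain. This is no longer
a linear extension, and so the round ends with a correction.

Classes are merged in at most $n-2$ rounds. Hence there are at most $1+M+(n-2)$
switches. The last assertion is (\ref{eq:stop}).
\end{proof}

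Thus a minimum cut for arbitrary real capacities can be found by solving
$O(n\log^3n)$ flow problems with polynomially bounded integer capacities.

\begin{cor}\label{cor:pram}
A randomized parallel random access machine with $n^{O(1)}$ processors finds a minimum
cut in expected time $n\plog$. The only operations applied to the capacities, and to
the real numbers derived from them, are addition, subtraction and comparison, each
counted as one step.
\end{cor}

\begin{proof}
The increments and the spread are computed in logarithmic time. To round a number $z$,
we compare $Qz$ with all the numbers $j\Delta$, $|j|\le2nQ$, in parallel. The rounded
flow problem is solved by the algorithm in (S2). The rest of a round, including the
move of the player, consists of the operations in (S1), whose circuits are uniform.
\end{proof}

This is a statement about parallel time only. The total work is much larger than in
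\cite{GT,KP,SV}.

\section{Computing without branching}

Rounding is discontinuous, while every circuit is continuous. We shall round with a
random offset, so that the discontinuity is rarely met, and then take a median over
many offsets. Medians are used for a similar purpose in approximation theory
\cite{LSYZ}. Our way of removing the randomness follows Adleman \cite{Adl} and Jukna
\cite{Juk}.

A circuit has no constants other than $0$, so a bit must be stored at the scale of the
data. We say that a bit $\beta\in\{0,1\}$ is \emph{held at height} $\Delta\ge0$ if the
circuit has computed $\beta\Delta$. Suppose that $\Delta$ has been computed as well.
We use three observations.
\begin{itemize}
\item[(B1)] For bits held at height $\Delta$, the operations {\sc and}, {\sc or} and
{\sc not} are $\min$, $\max$ and $y\mapsto\Delta-y$. So every shallow map can be
evaluated in size $n^{O(1)}$ and depth $\plog$.
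\item[(B2)] If $0\le\Delta'\le\Delta$, then $\min\{\beta\Delta,\Delta'\}=\beta\Delta'$.
So bits can be lowered.
\item[(B3)] If $\beta=0$ or $|z|\le2n\Delta$, then
$\max\{\min\{z,2n\beta\Delta\},-2n\beta\Delta\}=\beta z$. So a bit can switch a real
number that is not much larger than its height.
\end{itemize}

\begin{lemma}\label{lem:digit}
Let $L$ be a positive integer bounded by $n^{O(1)}$. For each offset
$\theta\in\{0,\ldots,L-1\}$ there is a circuit with inputs $z$ and $\Delta$, of size
$n^{O(1)}$ and depth $\plog$, with the following property. Suppose that $\Delta>0$ and
$|z|\le2n\Delta$. Then, for all but at most one $\theta$, the circuit holds at height
$\Delta$ the bits of an integer $j$ with $|Qz/\Delta-j|<1$.
\end{lemma}

\begin{proof}
For all integers $i$ with $-2nQ-1\le i\le2nQ$ we compute
\[
 p_i=\min\bigl\{\max\{LQz-(iL+\theta)\Delta,\ 0\},\ \Delta\bigr\}.
\]
We have $p_i\in\{0,\Delta\}$ unless $iL+\theta<LQz/\Delta<iL+\theta+1$. At most one
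offset satisfies this for some $i$. For every other offset the $p_i$ are bits. The
first is $\Delta$ and the last is $0$. Let $j$ be the least index with $p_j=0$. Then
$j-1+(\theta+1)/L\le Qz/\Delta\le j+\theta/L$. The bits of $j$ are obtained by (B1).
\end{proof}

Note that $j\ge0$ when $z\ge0$, as required for $\tilde w_{uv}$ in (\ref{eq:round}).

\begin{prop}\label{prop:random}
There is a finite family of circuits $C_\theta$, of size $n^{O(1)}$ and depth $n\plog$,
such that for every $c\ge0$ at least two thirds of them satisfy
$C_\theta(c)=\MF_n(c)$.
\end{prop}

\begin{proof}
Let $L=3Rn^2$, and let $\theta=(\theta_1,\ldots,\theta_R)$ range over all sequences of
offsets. The circuit $C_\theta$ simulates $R$ rounds and outputs the final base value.
Between rounds it has computed $a$, the increments $b_j$ and the spread $\Delta$. We pad
the list of cuts to length $n-1$ by repeating the last one, so that the extra increments
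vanish. The chain, the preorder and the state of the player are held at height $\Delta$.
At the start, $a$, $b_j$ and $\Delta$ are computed directly from $c$, and all bits are
constants.

Consider round $r$, and suppose that $\Delta>0$. We apply Lemma \ref{lem:digit} with
offset $\theta_r$ to the numbers $b_j$ and $\min\{w_{uv},2n\Delta\}$. There are at most
$n^2$ of them. The round \emph{fails} if $\theta_r$ is the exceptional offset for one of
them. Otherwise we have a rounding (\ref{eq:round}). By (S1), (S2) and Theorem
\ref{thm:guess}, the next discrete state is a shallow function of this rounding and of
the present discrete state. We compute it by (B1).

Let $S'_0,S'_1,\ldots$ be the cuts of the next chain. Each of them is a union of present
blocks. By (B1) we obtain the bits that say which terms occur in the expansion
(\ref{eq:expand}) of $d_i=\kappa(S'_i)-a$. We claim that each term that occurs is at
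most $2n\Delta$ in absolute value. This is clear for the $b_j$. If the chain is kept,
then no $w_{uv}$ occurs. After a switch, Proposition \ref{prop:refine} gives
$d_i\le\Delta/2$. The terms $w_{uv}\ge0$ that occur then sum to at most
$\Delta/2+n\Delta$, and the claim follows.

Hence (B3) computes every $d_i$ \emph{exactly}. The next base value is $a+d_0$, and the
next increments are $d_i-d_{i-1}$. We compute the next spread $\Delta'\le\Delta$, and we
lower all bits to this height by (B2).

If $\Delta=0$, then all bits, including the numbers $p_i$ above, have the value $0$. So
every $d_i$ is computed as $0$, the base value is kept, and the spread stays $0$. Such a
round does not count as failing.

Suppose that no round fails. Then the output is $\MF_n(c)$ by Theorem \ref{thm:rounds}.
The numbers rounded in round $r$ depend only on $c$ and on the earlier offsets. For
uniformly random $\theta$, round $r$ is therefore the first to fail with probability at
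most $n^2/L$. These probabilities sum to at most $1/3$. Each round has size $n^{O(1)}$
and depth $\plog$, and there are $O(n\log^3n)$ rounds.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $s=n^{O(1)}$ bound the sizes of the circuits $C_\theta$, and let $N=n(n-1)$.
Consider the arrangement of all linear hyperplanes in $\rr^N$ whose equations have
integer coefficients of absolute value at most $2^{s+1}$. It has $2^{O(sN)}$
hyperplanes, and hence $2^{O(sN^2)}$ open chambers.

On a chamber, the $i$-th gate of any $C_\theta$ is a linear form with integer
coefficients of absolute value at most $2^i$. This follows by induction on $i$, because
the difference of the two inputs of a gate is either identically zero or of constant
sign on the chamber. In the same way $\MF_n$ is a linear form with coefficients $0$ and
$1$ on each chamber in the positive orthant. Consequently, if $C_\theta$ and $\MF_n$
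agree at one point of such a chamber, then they agree on all of it.

Choose an odd number $T$ of independent random sequences $\theta$. Fix a chamber in the
positive orthant. By Proposition \ref{prop:random} and Hoeffding's inequality, the
probability that fewer than half of the chosen circuits are correct on it is at most
$e^{-T/18}$. Hence, for some $T=O(sN^2)$, there is a choice for which the majority is
correct on every such chamber. The median of these $T$ circuits is computed by a sorting
network of minima and maxima of depth $O(\log^2T)$ \cite{Bat}. It agrees with $\MF_n$ on
a dense subset of the non-negative orthant, and by continuity on all of it.
\end{proof}

By setting capacities to zero we obtain circuits of the same depth for every directed
graph on $n$ nodes. The lower bound uses dense graphs, and we do not know the right
depth for sparse ones. We have made no attempt to optimize the power of the logarithm.

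Finally, our circuits return the value of a maximum flow, whereas those of \cite{HS}
return the flow on every arc. The last proof uses the fact that all correct circuits
$C_\theta$ have the same output, and maximum flows are not unique. We do not know whether
a maximum flow itself can be selected by a circuit of polynomial size and depth $n\plog$.

\end{document}
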